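\documentclass[12pt]{article}

\usepackage{theorem}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}

{\theorembodyfont{\rm}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
}

\def\ra{\rightarrow}
\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Qb{{\overline{\mathbb Q}}}
\def\gp{{\mathfrak p}}
\def\gP{{\mathfrak P}}
\def\Gal{{\rm Gal}}
\def\Br{{\rm Br}}

\title{On the density of rational points on conic bundles over products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A variety $X$ over a number field $F$ satisfies {\em potential density}
if $X(K)$ is Zariski dense for some finite extension $K/F$.
This is expected for all rationally connected varieties
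(cf.\ \cite{HT}, \cite{Ca}). Bogomolov and Tschinkel \cite{BT}
completed the proof for smooth Fano threefolds other than sextic double
solids, and a family of these of codimension $3$ was recently
treated in \cite{ChT}. The paper \cite{BT} singles out another class
of rationally connected varieties for which the question is open:
conic bundles over $\P^n$. They are the subject of this note.

\

The difficulty is that the fibers with a rational point typically have
density zero \cite{Se90}. A fiber has to satisfy one condition
for each prime dividing the value of the discriminant,
and we have almost no control over the large prime factors of
values of a polynomial of high degree. Schinzel's hypothesis
supplies this control and implies potential density
(\cite{CTS}, \cite{CTSD}).

Unconditionally, there are three main sources of results.
Conic bundles with a discriminant of small degree, and some special ones of
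large degree, are unirational (see \cite{KM} and the introduction of \cite{DJR}).
If the discriminant is a product of linear forms, then Schinzel's
hypothesis can be replaced by the theorem of Green, Tao and Ziegler
(\cite{BMS}, \cite{HSW}; see \cite{Kai} for number fields).
If the dimension is exponentially large in terms of the degree,
one can use the circle method \cite{DS}.
There are also results for random conic bundles \cite{SS},
which concern the existence of rational points.

\

We prove potential density for all members of some families
in which the components of the discriminant have arbitrary degree,
with no relation between the degree and the dimension.

\begin{thm}\label{thm:abc}
Let $a(u)$, $b(v)$, $c(w)$ be non-zero polynomials over a number field,
in three disjoint finite sets of variables $u,v,w$.
Then the conic bundle
$$
a(u)x^2+b(v)y^2+c(w)z^2=0
$$
satisfies potential density. Moreover, over some number field
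its rational points do not form a thin set.
\end{thm}

The simplest new case, to our knowledge, is the fivefold
$y^2-a(u_1,u_2)z^2=b(v_1,v_2)$, with $a$ and $b$ general of large degree.
We do not know whether it is unirational.
The same argument gives a criterion which does not refer to equations.

\begin{thm}\label{thm:slices}
Let $U$ and $V$ be smooth varieties over a number field and let
$X\ra U\times V$ be a Severi--Brauer scheme, for example a smooth conic bundle.
Assume that the restriction of $X$ to one slice $U\times\{v_0\}$
satisfies potential density, and that its restriction to one slice
$\{u_0\}\times V$ is geometrically unirational.
Then $X$ satisfies potential density.
\end{thm}

Here $U$ and $V$ need not be proper, so the hypothesis is that the
discriminant comes from the two factors. For $U$ one can take an open
part of an abelian variety, of an elliptic K3 surface or of a quartic threefold.

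\

These results fall short of a solution of the problem in \cite{BT}.
They give nothing new for conic bundles over $\P^2$, or for sextic double
solids. Remark \ref{rem:general} describes what is missing for a general
conic bundle.

\

The idea is as follows. The sieve produces a sequence of values
of a polynomial with a bounded number of prime factors. We cannot prescribe
the Frobenius elements of these primes. However, the absolute Galois group is
compact, so along a subsequence they converge. We choose the field $K$
{\em after} the sequence, in terms of the finitely many limits.
Over this field the primes eventually split in every extension of $F$
of bounded degree, and this takes the place of Schinzel's hypothesis.
Salberger's device for zero-cycles (see \cite{CTSD}) also trades
Schinzel's hypothesis for a field extension, but there the extension
varies with the point. Our treatment of the remaining places is the
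usual one in the fibration method (cf.\ \cite{Sk}).

\section{Almost primes}

Varieties are geometrically integral. We use thin sets in the sense of
\cite{Se}, Chapter 3, and say that $X$ has the {\em Hilbert property} over $K$
if $X(K)$ is not thin. We need the following facts.

\begin{itemize}
\item[(T1)] If $K/F$ is finite and $T\subset X(K)$ is thin, then
$T\cap X(F)$ is thin in $X(F)$ (\cite{Se}, Proposition 3.2.1).
\item[(T2)] A thin subset of $\Q^n$ contains $O(x^{n-1/2}\log x)$ integral
points of $[1,x]^n$ (S.~D. Cohen; see \cite{Se}, Theorem 3.4.4).
\item[(T3)] Let $X\ra B$ be a dominant morphism of varieties over $K$.
If the points $b\in B(K)$ for which $X_b$ is a variety with the Hilbert property
do not form a thin set, then $X$ has the Hilbert property
(\cite{BFP}, Theorem 1.1).
\item[(T4)] If the generic fiber of $X\ra B$ is geometrically integral, then
the preimage of a thin set is thin. Indeed, an irreducible cover of $B$
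pulls back, generically, to an irreducible cover of $X$ of the same degree.
\end{itemize}

By (T1), the Hilbert property persists in finite extensions.
By (T3) and (T4) it is a stable birational invariant, as is Zariski density.

\

Let $F$ be a number field and $P\in {\cal O}_F[t_1,\dots,t_n]$, $n\ge 1$,
a polynomial with $P(0)\neq 0$. The {\em new primes} of a point $v\in\Z^n$
are the primes of $F$ which divide $P(v)$ and do not divide $P(0)$.

\begin{defn}\label{dfn:sifted}
A sequence $(v_j)_{j\ge 1}$ in $\Z^n$ is {\em sifted} for $P$ if
\begin{itemize}
\item[(a)] $v_j\in j!\,\Z^n$ and $P(v_j)\neq 0$ for all $j$;
\item[(b)] the number of new primes of $v_j$ is bounded;
\item[(c)] for every number field $K$ and every thin set
$T\subset \A^n(K)$ there are only finitely many $j$ with $v_j\in T$.
\end{itemize}
\end{defn}

A subsequence of a sifted sequence is sifted. By (c), the terms of a
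sifted sequence do not form a thin set over any number field; in particular,
they are Zariski dense. By (a), we have $P(v_j)\equiv P(0)$ modulo $j!$.
Hence a given prime is a new prime of $v_j$ for only finitely many $j$.

\begin{prop}\label{prop:sifted}
Sifted sequences exist. The bound in {\rm (b)} can be chosen
to depend only on $n$, $\deg P$ and $[F:\Q]$.
\end{prop}

{\em Proof.} We start with a standard consequence of Brun's sieve.
It is important that $r_0$ below does not depend on the coefficients of $Q$.

\begin{lm}\label{lemm:sieve}
For all $n,D\ge 1$ there is an $r_0$ with the following property.
Let $Q\in\Z[t_1,\dots,t_n]$ have degree $\le D$ and $Q(0)=1$. Then for large $x$
there are $\gg x^n(\log x)^{-D}$ integral points $w\in[1,x]^n$ such that
$Q(w)$ is non-zero and has at most $r_0$ prime factors.
\end{lm}

{\em Proof.} For squarefree $d$ let $g(d)$ be the proportion of
$w\in(\Z/d\Z)^n$ with $Q(w)=0$. This function is multiplicative.
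Since $Q(0)=1$, we have $g(p)\le \min(D/p,\,1-p^{-n})$ for all primes $p$.
By Mertens' theorem
$$
\prod_{y\le p<y'}(1-g(p))^{-1}\le C\Big(\frac{\log y'}{\log y}\Big)^{D}
\qquad (2\le y<y'),
$$
with $C$ depending only on $n$ and $D$. Under this condition the fundamental
lemma of sieve theory (\cite{IK}, Fundamental Lemma 6.3) provides
a number $s=s(C,D)$ with the following property. Let $z>2$ and
$\Pi=\prod_{p<z}p$. Then there are real numbers $\lambda_d$, supported on the
divisors $d<z^s$ of $\Pi$, such that $|\lambda_d|\le 1$, $\lambda_1=1$,
$$
\sum_{d|k}\lambda_d\le 0 \ \text{ if } (k,\Pi)>1,
\qquad
\sum_d\lambda_d\,g(d)\ge \frac12\prod_{p<z}(1-g(p)).
$$
Take $z=x^{1/(4s)}$. For $d<x^{1/4}$ the number of $w$ in the box
with $d\,|\,Q(w)$ is $g(d)x^n+O(dx^{n-1})$. So the number of $w$
with $(Q(w),\Pi)=1$ is at least
$$
\frac{x^n}{2}\prod_{p<z}(1-g(p))-O(x^{n-1/2})\gg x^n(\log x)^{-D}.
$$
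For such $w$ and large $x$ we have $0<|Q(w)|\le x^{D+1}$, and all prime
factors of $Q(w)$ are $\ge z$. We can take $r_0=4s(D+1)$.

\

We return to the proposition. Put $N={\rm N}_{F/\Q}(P)\in\Z[t_1,\dots,t_n]$
and $c=N(0)\neq 0$. There are only countably many number fields $K$, and
countably many morphisms from $K$-schemes of finite type to $\A^n$.
So by (T1) there are thin sets $T_1\subset T_2\subset\dots\subset\Q^n$ such
that for every $K$ and every thin $T\subset\A^n(K)$ the set $T\cap\Q^n$
lies in some $T_j$.

Fix $j$ and put $M=j!\,|c|$. The polynomial $Q(w)=N(Mw)/c$ has
integral coefficients and $Q(0)=1$. The points $w$ with $Mw\in T_j$
form a thin set. Comparing \ref{lemm:sieve} with (T2) we find
a $w\in\Z^n$ such that $Mw\notin T_j$ and $Q(w)$ is non-zero with
at most $r_0$ prime factors. Put $v_j=Mw$. Then (a) and (c) hold.

Let $\gp$ be a new prime of $v_j$, lying over $p$. Since
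$P(v_j)\equiv P(0)$ modulo $M$, the prime $p$ does not divide $M$, and hence
does not divide $c$. It divides $N(v_j)=cQ(w)$, and therefore $Q(w)$.
Thus $v_j$ has at most $[F:\Q]\,r_0$ new primes.
This proves \ref{prop:sifted}.

\section{Limits of Frobenius elements}

The next statement is our substitute for Schinzel's hypothesis.
The point is that $K$ does not depend on $L$.

\begin{prop}\label{prop:frob}
Let $P\in{\cal O}_F[t_1,\dots,t_n]$ with $P(0)\neq 0$, and let $m\ge 1$.
There exist a sifted sequence $(v_j)$ and a finite Galois extension $K/F$
with the following property. For every extension $L/F$ of degree $\le m$
there is a $j(L)$ such that, for all $j\ge j(L)$ and all primes $\gP$ of $K$ lying
over a new prime of $v_j$, the field $L$ embeds over $F$ into $K_\gP$.
\end{prop}

{\em Proof.} Let $G=\Gal(\overline{F}/F)$. For each prime $\gp$ of $F$ fix
an element $\phi_\gp\in G$ which lies in a decomposition group over $\gp$ and
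induces the Frobenius automorphism of the residue field.

Take any sifted sequence. Passing to a subsequence, we can assume
that every $v_j$ has the same number $r$ of new primes,
say $\gp_{1,j},\dots,\gp_{r,j}$. The group $G^r$ is compact and metrizable.
Passing to a subsequence again, we can assume that the limits
$$
\sigma_i=\lim_{j\ra\infty}\phi_{\gp_{i,j}}\qquad (i=1,\dots,r)
$$
exist. For a finite Galois extension $E/F$ denote by $o_i(E)$ the order of
$\sigma_i$ in $\Gal(E/F)$.

Let ${\cal E}$ be the set of Galois closures of extensions of $F$ of degree
$\le m$. This set is infinite for $m>1$, but the numbers $o_i(E)$,
$E\in{\cal E}$, all divide $m!$. For each $i$ and each prime $\ell\le m$
choose $E_{i,\ell}\in{\cal E}$ so that $o_i(E_{i,\ell})$ is divisible by the
largest possible power of $\ell$. Let $K$ be the compositum of $F$ and these
finitely many fields. Then
\begin{equation}\label{eqn:order}
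o_i(E)\ \text{ divides }\ o_i(K)\quad\text{for all } E\in{\cal E}
\text{ and all } i.
\end{equation}

Now let $L/F$ have degree $\le m$ and Galois closure $E$.
For large $j$ the primes $\gp_{i,j}$ are unramified in $EK$, because they
leave every finite set. Also, for large $j$, the elements $\phi_{\gp_{i,j}}$ and
$\sigma_i$ agree on $EK$. Fix such a $j$ and put $\gp=\gp_{i,j}$.
The completions of $E$ and of $K$ at the primes over $\gp$ are the unramified
extensions of $F_\gp$ of degrees $o_i(E)$ and $o_i(K)$.
By (\ref{eqn:order}), the first is contained in the second.
Hence $L\subset E$ embeds into $K_\gP$ for every $\gP$ over $\gp$.

\begin{rem}
The proof gives no way of finding $K$. It does bound its degree:
$[K:F]\le (m!)^{rm}$, with $r$ bounded as in \ref{prop:sifted}.
\end{rem}

\section{Fibrations over products}

\begin{prop}\label{prop:fib}
Let $U$ be a variety over a number field $F$, let $V\subset\A^n$ be open, and
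let $\pi\,:\,X\ra U\times V$ be a smooth surjective morphism with
geometrically integral fibers. Assume that:
\begin{itemize}
\item[{\rm (1)}] over $\overline{F}$, there is a dominant generically finite
morphism $U'\ra U$ such that the pullback of $\pi$ to $U'\times V$
has a rational section;
\item[{\rm (2)}] for some $v_0\in V(\overline{F})$ the variety
$X_0=\pi^{-1}(U\times\{v_0\})$ satisfies potential density;
\item[{\rm (3)}] for every finite extension $K/F$, every fiber of $\pi$ over a
$K$-point which has points over all completions of $K$
has a Zariski dense set of $K$-points.
\end{itemize}
Then $X$ satisfies potential density. If in {\rm (2)} and {\rm (3)} Zariski
density is replaced by the Hilbert property, then $X$ has the Hilbert property
over some number field.
\end{prop}

{\em Proof.} We first enlarge $F$ so that it is totally imaginary, all the data
are defined over $F$, and $X_0(F)$ is Zariski dense (respectively, not thin).
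After a translation we have $v_0=0$. Shrinking $V$, we can assume that
$V=\{P\neq0\}$ with $P\in{\cal O}_F[t_1,\dots,t_n]$ and $P(0)\neq 0$.
Let $W\subset U'\times V$ be a dense open set on which the section in (1) is
defined. Shrinking $U$, we can assume that $U'\ra U$ is finite \'etale, of degree
$m$ say, and that $W$ surjects onto $U'$. The set
$$
A=\{u\in U(F)\,:\,X_{u,0}(F)\neq\emptyset\}
$$
is Zariski dense in $U$. Here $X_{u,v}$ denotes the fiber of $\pi$ over $(u,v)$.
Let $(v_j)$ and $K$ be given by \ref{prop:frob} for $P$ and $m$.

\begin{lm}\label{lemm:local}
Let $u\in A$. For all large $j$ the fiber $X_{u,v_j}$ has points over all
completions of $K$.
\end{lm}

{\em Proof.} Put $X_u=\pi^{-1}(\{u\}\times V)$. For a suitable finite set $S$ of
primes of $F$, containing the divisors of $P(0)$, the morphism $X_u\ra V$
extends to a smooth surjective morphism of finite type
$$
{\cal X}_u\ra{\cal V}={\rm Spec}\,{\cal O}_{F,S}[t_1,\dots,t_n,1/P]
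$$
with geometrically integral fibers. The Lang--Weil estimates are uniform in
this family. So after enlarging $S$ every fiber over a point of ${\cal V}$
with values in a finite field has a point over that field.
The set $S$ depends on $u$, but not on $j$.

There is nothing to check at the archimedean places, which are complex.
Let $\gP$ be a prime of $K$, lying over a prime $\gp$ of $F$.
There are three possibilities.

Suppose that $\gp\in S$. Since $\pi$ is smooth, the image of $X_u(F_\gp)$ in
$V(F_\gp)$ is open. It contains $0$, because $u\in A$. As $v_j\ra 0$ in
$F_\gp^n$, it contains $v_j$ for all large $j$.

Suppose that $\gp\notin S$ and that $\gp$ does not divide $P(v_j)$. Then $v_j$
is a $\gp$-integral point of ${\cal V}$. The fiber over its reduction
has a rational point, which lifts to $X_{u,v_j}(F_\gp)$ by Hensel's lemma.
This holds for every $j$.

In the remaining case $\gp$ is a new prime of $v_j$. Fix a closed point
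$u'\in U'$ over $u$. Its residue field $L$ has degree $\le m$ over $F$.
The set $W$ meets $\{u'\}\times V$ in a dense open subset, which contains
$(u',v_j)$ for all large $j$, by \ref{dfn:sifted}(c). For these $j$ the section
gives an $L$-point of $X_{u,v_j}$. If also $j\ge j(L)$, then $L$ embeds
over $F$ into $K_\gP$, and we obtain a $K_\gP$-point.

Altogether we have imposed finitely many lower bounds on $j$.
The lemma follows.

\

Let $u\in A$. By the lemma and (3), the $K$-points are dense in $X_{u,v_j}$
for all large $j$. These $v_j$ are dense in $V$, so the $K$-points are dense in
$X_u$. Since $A$ is dense in $U$ and $K$ does not depend on $u$,
the set $X(K)$ is dense in $X$.

For the last assertion, note that these $v_j$ do not form a thin subset of
$V(K)$. By (T3), the variety $X_u$ has the Hilbert property over $K$ for
every $u\in A$. By (T4) the set $A$ is not thin in $U(F)$, and by (T1) it is
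not thin in $U(K)$. It remains to apply (T3) to $X\ra U$.
This proves \ref{prop:fib}.

\section{Conic bundles}

In this section we pass to finite extensions of the ground field whenever
convenient. In particular, it contains the roots of unity that we need.

\

A Severi--Brauer variety over a number field which has points over all
completions is a projective space, by the theorems of Ch\^atelet and of
Albert--Brauer--Hasse--Noether. So Severi--Brauer schemes satisfy both forms of
condition (3). Two Severi--Brauer varieties with the same Brauer class are stably
birational. Therefore our questions depend only on the Brauer class of the
generic fiber.

\begin{thm}\label{thm:symbols}
Let $B=B_1\times\dots\times B_k$, where $B_1$ satisfies potential density and
$B_2,\dots,B_k$ are projective spaces. Let $X\ra B$ be a fibration whose
generic fiber is a Severi--Brauer variety. Assume that over $\Qb$
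its class is a sum of symbols $(f,g)_m$, in each of which $f$ and $g$ are
non-zero rational functions on two different factors.
Then $X$ satisfies potential density. If $B_1$ has the Hilbert property over
some number field, then so does $X$.
\end{thm}

{\em Proof.} We use induction on $k$. For $k=1$ the sum is empty and $X$ is
stably birational to $B_1$. Let $k\ge 2$. Choose smooth dense affine open sets
$U_i\subset B_i$ on which all the functions involved are invertible, with
$U_k$ contained in an affine space. Put
$U=U_1\times\dots\times U_{k-1}$ and $V=U_k$. The tensor product of the symbol
algebras is an Azumaya algebra on $U\times V$, and we can replace $X$ by
its Severi--Brauer scheme.

In every symbol at least one entry is a function on $U$. Adjoining the
$m$-th roots of these entries, we obtain a cover $U'\ra U$ such that the class
vanishes over $U'\times V$. This is condition (1).
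On a slice $U\times\{v_0\}$ the symbols involving $B_k$ have a
constant entry, so they vanish over $\Qb$. The sum of the other symbols
satisfies the hypothesis for $k-1$ factors. This gives (2), and
we apply \ref{prop:fib}.

\

{\em Proof of Theorem \ref{thm:abc}.} The class of the generic fiber is
$(-ac,-bc)_2$. Over $\Qb$ we have $(c,c)_2=(c,-1)_2=0$, so this class equals
$$
(a,b)_2+(a,c)_2+(c,b)_2 .
$$
Thus \ref{thm:symbols} applies, with $B$ a product of projective spaces.

\

For the second theorem we use the fact that parallel slices
have the same Brauer class.

\begin{lm}\label{lemm:rigid}
Let $U,V$ be smooth complex varieties and $\alpha\in\Br(U\times V)$.
The restriction of $\alpha$ to $\{u\}\times V$, as an element of $\Br(V)$,
does not depend on $u\in U(\C)$.
\end{lm}

{\em Proof.} By the Kummer sequence, $\alpha$ lifts to
$H^2(U\times V,\mu_m)$ for some $m$. This group can be computed in the
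classical topology. Since $U(\C)$ is path connected, the inclusions of the slices
are homotopic.

\

{\em Proof of Theorem \ref{thm:slices}.} By assumption, there is a dominant
morphism from an open subset $V'$ of an affine space to the restriction of $X$
to $\{u_0\}\times V$. It induces a dominant morphism $V'\ra V$. Let
$X'\ra U\times V'$ be the pullback of $X$. It dominates $X$, so it is enough
to check conditions (1) and (2) for $X'$.

By construction, $X'$ has a section over $\{u_0\}\times V'$. Let $\Omega$ be an
algebraic closure of $\Qb(U)$. An embedding $\Omega\subset\C$ over $\Qb$ defines
a point $\eta\in U(\C)$. By \ref{lemm:rigid}, the class of $X'$ vanishes
on $\{\eta\}\times V'$. So the generic fiber of $X'$ has a point over $\C(V')$.
Since $\Omega$ is algebraically closed, we can specialize it to a point over
$\Omega(V')$. This point is defined over $E(V')$ for some finite extension
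$E/\Qb(U)$, which gives (1).

Now apply \ref{lemm:rigid} with the factors exchanged. It shows that the
restrictions of $X$ to the slices $U\times\{v\}$, $v\in V(\Qb)$, have the same
Brauer class over $\C(U)$. By specialization, the same holds over $\Qb(U)$.
So they are stably birational, and all of them satisfy potential density.
The slices of $X'$ parallel to $U$ are among them. This gives (2), and the theorem
follows from \ref{prop:fib}.

\

The extensions $L/F$ in \ref{prop:frob} were not assumed to be abelian,
or even Galois. Thus we can also treat norm equations which do not
come from Brauer classes.

\begin{cor}\label{cor:norm}
Let $U$ be a variety which satisfies potential density, $Y\ra U$ a finite
\'etale cover of prime degree $\ell$, and $P(v)$ a non-zero polynomial in any
number of variables. Then the variety
$$
{\rm N}_{Y/U}(z)=P(v)\neq 0
$$
satisfies potential density.
\end{cor}

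{\em Proof.} This variety is a torsor over $U\times\{P\neq 0\}$ under the torus
of elements of norm one. It has a section after a base change $U'\ra U$
which splits $Y$. This is (1). Over a slice $U\times\{v_0\}$ it has the constant
section $z=P(v_0)^{1/\ell}$. Since tori are unirational, we obtain (2).
For (3) it suffices, for the same reason, to know the Hasse norm principle for
\'etale algebras of degree $\ell$. For fields this is proved in \cite{Ba}.
Otherwise the degrees of the factors have greatest common divisor $1$,
and every element is a norm.

\begin{rem}\label{rem:general}
The product structure is used in two ways. First, the same primes
$\gp_{i,j}$ occur for every $u$. Second, by (1), solubility at
these primes follows from their splitting in a number field
which does not depend on $j$. For a general conic bundle over $\P^2$, fibered by a
pencil of lines, the second property holds by Tsen's theorem, but the first
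fails. The limits $\sigma_i$ then depend on the line. We cannot exclude that
they tend to the identity as the line varies, and in that case our argument
does not produce a single field $K$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ba} H.-J. Bartels,
{\em Zur Arithmetik von Konjugationsklassen in algebraischen Gruppen},
J. Algebra {\bf 70} (1981), 179--199.

\bibitem{BFP} L. Bary-Soroker, A. Fehm, S. Petersen,
{\em On varieties of Hilbert type},
Ann. Inst. Fourier {\bf 64} (2014), 1893--1901.

\bibitem{BT} F. A. Bogomolov, Yu. Tschinkel,
{\em On the density of rational points on elliptic fibrations},
J. reine angew. Math. {\bf 511} (1999), 87--93.

\bibitem{BMS} T. D. Browning, L. Matthiesen, A. N. Skorobogatov,
{\em Rational points on pencils of conics and quadrics with many degenerate
fibres}, Ann. of Math. {\bf 180} (2014), 381--402.

\bibitem{Ca} F. Campana,
{\em Orbifolds, special varieties and classification theory},
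Ann. Inst. Fourier {\bf 54} (2004), 499--630.

\bibitem{ChT} I. Cheltsov, Yu. Tschinkel,
{\em Potential density of rational points on sextic double solids},
arXiv:2610.07479.

\bibitem{CTS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc,
{\em Sur le principe de Hasse et l'approximation faible, et sur une
hypoth\`ese de Schinzel}, Acta Arith. {\bf 41} (1982), 33--53.

\bibitem{CTSD} J.-L. Colliot-Th\'el\`ene, P. Swinnerton-Dyer,
{\em Hasse principle and weak approximation for pencils of Severi--Brauer and
similar varieties}, J. reine angew. Math. {\bf 453} (1994), 49--112.

\bibitem{DS} K. Destagnol, E. Sofos,
{\em Rational points and prime values of polynomials in moderately many
variables}, Bull. Sci. Math. {\bf 156} (2019).

\bibitem{DJR} J. Diller, L. Ji, E. Riedl,
{\em Nonexistence of degree two rational multisections of conic bundles over
the plane}, arXiv:2609.00185.

\bibitem{HSW} Y. Harpaz, A. N. Skorobogatov, O. Wittenberg,
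{\em The Hardy--Littlewood conjecture and rational points},
Compos. Math. {\bf 150} (2014), 2095--2111.

\bibitem{HT} J. Harris, Yu. Tschinkel,
{\em Rational points on quartics},
Duke Math. J. {\bf 104} (2000), 477--500.

\bibitem{IK} H. Iwaniec, E. Kowalski,
{\em Analytic number theory},
Amer. Math. Soc. Colloq. Publ. {\bf 53}, 2004.

\bibitem{Kai} W. Kai,
{\em Linear patterns of prime elements in number fields},
arXiv:2306.16983.

\bibitem{KM} J. Koll\'ar, M. Mella,
{\em Quadratic families of elliptic curves and unirationality of degree $1$
conic bundles}, Amer. J. Math. {\bf 139} (2017), 915--936.

\bibitem{Se90} J.-P. Serre,
{\em Sp\'ecialisation des \'el\'ements de $\Br_2(\Q(T_1,\dots,T_n))$},
C. R. Acad. Sci. Paris {\bf 311} (1990), 397--402.

\bibitem{Se} J.-P. Serre,
{\em Topics in Galois theory}, Jones and Bartlett, Boston, 1992.

\bibitem{Sk} A. N. Skorobogatov,
{\em On the fibration method for proving the Hasse principle and weak
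approximation}, S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989,
Progr. Math. {\bf 91} (1990), 205--219.

\bibitem{SS} A. N. Skorobogatov, E. Sofos,
{\em Schinzel Hypothesis on average and rational points},
Invent. Math. {\bf 231} (2023), 673--739.

\end{thebibliography}

\end{document}
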